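\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ent}{ent}

\title{A free parametrization of distributions with ordered marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnold, Molchanov and Ziegel described the joint laws of two ordered random variables through symmetric copulas subject to a constraint on the diagonal. We give a description without such a constraint. For arbitrary stochastically ordered marginals, the compatible copulas correspond one-to-one to families of freely chosen distributions on explicit intervals. The correspondence is a homeomorphism, makes Kendall's $\tau$ linear, and preserves entropy up to a constant. It yields all possible Kendall distributions and the law of maximal entropy for each value of $\tau$. For any number of ordered variables, we parametrize the absolutely continuous copulas and determine the exact range of the multivariate Kendall's $\tau$.
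\end{abstract}

\section{Introduction}

Fix two cumulative distribution functions (cdfs) $F_1\le F_2$ on the real line. We call a random vector $(X_1,X_2)$ \emph{ordered} if $X_i$ has cdf $F_i$ and $X_1\ge X_2$ almost surely. We call a copula $C$ \emph{compatible} if $C(F_1(x_1),F_2(x_2))$ is the cdf of an ordered vector. Our aim is to list the compatible copulas, each exactly once, by a parameter that can be chosen freely.

Arnold, Molchanov and Ziegel \cite[Theorem~2]{AMZ} showed that the cdfs of ordered vectors are the functions equal to $F_1(x_1)$ for $x_1\le x_2$ and to
\begin{equation}\label{eq:amz}
2\tilde C(G(x_1),G(x_2))-F_1(x_2),\qquad x_1>x_2.
\end{equation}
Here $G=(F_1+F_2)/2$, and $\tilde C$ is a symmetric copula with $\tilde C(G(x),G(x))=F_1(x)$. This trades the order constraint for a constraint on the diagonal, and the admissible $\tilde C$ still have to be found.

We start from a different reformulation. With $F^-(u):=\inf\{x:F(x)\ge u\}$, put
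\[
g(v):=F_1\big(F_2^-(v)-\big),\qquad v\in(0,1),
\]
where $F_1(x-)$ is the left limit. The function $g$ is increasing, in the weak sense used throughout, and $g(v)\le v$.

\begin{proposition}\label{prop:first}
Let $(U,V)$ have cdf $C$, a copula, and let $W:=C(U,V)$. Then $C$ is compatible if and only if
\begin{equation}\label{eq:W}
g(V)\le W\le V\quad\text{a.s.}
\end{equation}
\end{proposition}

\begin{proof}
Let $X_1=F_1^-(U)$ and $X_2=F_2^-(V)$. Then $U>g(V)$ implies $X_1\ge X_2$, and $U<g(V)$ implies $X_1<X_2$. If $U=g(V)$ and $X_1<X_2$, then $F_1$ equals $U$ on $[X_1,X_2)$, which is possible for only countably many values of $U$. So $C$ is compatible exactly when $U\ge g(V)$ a.s.

Since $W\le\min\{U,V\}$, condition \eqref{eq:W} is sufficient. Conversely, if $U\ge g(V)$ a.s., then $\prob(U<g(v),V>v)=0$, and so $C(g(v),v)=g(v)$ for every $v$. Hence $W\ge C(g(V),V)=g(V)$ a.s.
\end{proof}

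The gain is that the law of $W$, unlike that of $U$, is not prescribed. Our main result says that \emph{every} law of $(V,W)$ with uniform $V$ satisfying \eqref{eq:W} comes from exactly one compatible copula.

Descriptions of ordered vectors through constraints on the support or on diagonal sections are also given in \cite{LD,BDDF}. Much other work concerns particular ordered laws: the one of maximal entropy \cite{BDDF,AMZ}, the least concordant one \cite{Rog,AMZ,NW}, and those that are extremal for the sum or the difference of the components \cite{CLW,CW}.

The law of $(V,W)$ is the continuous counterpart of the inversion table of a permutation. It is classical that one-sided restrictions on a permutation become separate restrictions on the entries of this table. For unconstrained copulas, Kenyon, Kr\'al', Radin and Winkler \cite{KKRW} introduced the conditional laws of $W$ as \emph{insertion measures}, together with a differential equation for $C$ and a formula for the entropy. We borrow this idea. The differential equation fails for singular copulas in general, see Example~\ref{ex:tent}, and we prove the correspondence without any regularity assumption.

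Section~\ref{sec:char} contains the parametrization. Section~\ref{sec:kendall} uses it to find all Kendall distributions, and Section~\ref{sec:entropy} to maximize the entropy for a given Kendall's tau. Examples follow in Section~\ref{sec:examples}. The last two sections deal with $n$ ordered variables. Section~\ref{sec:multi} extends the parametrization, and Section~\ref{sec:multitau} finds the smallest multivariate Kendall's tau, which was obtained for $n=2$ in \cite[Theorem~9]{AMZ}.

\section{Characterization of compatible copulas}\label{sec:char}

The \emph{code} $\Psi(C)$ of a copula $C$ is the law of $(V,C(U,V))$, where $(U,V)$ has cdf $C$. Let $\mathcal K$ be the set of laws of all pairs $(V,W)$ such that $V$ is uniform on $[0,1]$ and \eqref{eq:W} holds. A law $\kappa\in\mathcal K$ is given by the conditional cdfs $K_v$ of $W$ given $V=v$. Apart from measurability in $v$, each $K_v$ is an arbitrary distribution on $[g(v),v]$. Copulas carry the topology of uniform convergence, and $\mathcal K$ that of weak convergence.

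\begin{theorem}\label{thm:main}
Let $F_1\le F_2$ be arbitrary cdfs.
\begin{itemize}
\item[(i)] The map $\Psi$ is a homeomorphism from the set of compatible copulas onto $\mathcal K$.
\item[(ii)] If $C$ has code $\kappa$, then for each $u\in[0,1]$ the section $y=C(u,\cdot)$ is the only absolutely continuous function on $[0,1]$ such that
\begin{equation}\label{eq:ode}
K_v(y(v)-)\le y'(v)\le K_v(y(v))\quad\text{for a.e. }v,\qquad y(1)=u.
\end{equation}
\item[(iii)] If the codes of $C$ and $\hat C$ satisfy $K_v\ge\hat K_v$ for a.e.\ $v$, then $C\le\hat C$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The equation.} The section $y=C(u,\cdot)$ is Lipschitz, $y(1)=u$, and $y'(v)=\prob(U\le u\mid V=v)$ for a.e.\ $v$. As $C$ increases in its first argument,
\[
\{W<y(V)\}\subset\{U\le u\}\subset\{W\le y(V)\}.
\]
Conditioning on $V$ gives \eqref{eq:ode}.

\emph{Comparison.} Suppose that $K_v\ge\hat K_v$ for a.e.\ $v$, and let $y$ and $\hat y$ solve the respective problems \eqref{eq:ode} with the same $u$. At almost every $v$ with $y(v)>\hat y(v)$,
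\[
y'(v)\ge K_v(y(v)-)\ge K_v(\hat y(v))\ge\hat K_v(\hat y(v))\ge\hat y'(v).
\]
Thus $\max\{y-\hat y,0\}$ is increasing. It vanishes at $v=1$, so $y\le\hat y$. This proves (iii). Taking $\hat K=K$ proves (ii) and the injectivity of $\Psi$.

\emph{Continuity.} If $C_N\to C$ uniformly, the corresponding measures converge weakly, and $f(v,C_N(u,v))\to f(v,C(u,v))$ uniformly for each continuous $f$ on $[0,1]^2$. Hence $\Psi(C_N)\to\Psi(C)$. The set of all copulas is compact, so $\Psi$ maps it homeomorphically onto a closed set of laws.

\emph{Surjectivity.} Let $\kappa\in\mathcal K$ and $I_j=((j-1)/N,j/N]$ for $j=1,\dots,N$. Take independent pairs $(V_j,W_j)$, the $j$th having the law $\kappa$ conditioned on $V\in I_j$. Since $0\le W_j\le j/N$, there is $a_j\in\{0,\dots,j-1\}$ with $a_j\le NW_j\le a_j+1$. Build a list by inserting $j=1,\dots,N$ in turn, placing $j$ after the first $a_j$ entries of the current list. If $\sigma(j)$ is the final position of $j$, then
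\[
\#\{i<j:\sigma(i)<\sigma(j)\}=a_j.
\]
Let $C_N$ be the copula that spreads mass $1/N$ uniformly over each square $I_{\sigma(j)}\times I_j$. On this square $a_j\le NC_N\le a_j+1$, so $(v,C_N(u,v))$ is within $1/N$ of $(V_j,W_j)$ in both coordinates. For continuous $f$, the average $N^{-1}\sum_jf(V_j,W_j)$ has mean $\int f\diff\kappa$ and variance $O(1/N)$. Therefore $\int f\diff\Psi(C_N)\to\int f\diff\kappa$ in probability.

It follows that every neighbourhood of $\kappa$ contains a code. The set of codes is closed, so $\kappa=\Psi(C)$ for some copula $C$. By Proposition~\ref{prop:first}, a copula is compatible exactly when its code lies in $\mathcal K$, and (i) follows.
\end{proof}

By Sklar's theorem, Theorem~\ref{thm:main} produces all ordered laws, whatever the marginals. For continuous marginals it can be stated without copulas. Write $H:=F_2-F_1$.

\begin{corollary}\label{cor:kernel}
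Let $F_1$ and $F_2$ be continuous. For an ordered vector with cdf $F$, define $R$ on the event $H(X_2)>0$ by
\[
F(X_1,X_2)=F_1(X_2)+R\,H(X_2).
\]
The map sending $F$ to the conditional law of $R$ given $X_2$ is a bijection from the cdfs of ordered vectors onto all Markov kernels from $\{H>0\}$ to $[0,1]$. Kernels that agree $F_2$-almost everywhere are identified.
\end{corollary}

\begin{proof}
The copula of $F$ is unique. With $U=F_1(X_1)$ and $V=F_2(X_2)$, we have almost surely $X_2=F_2^-(V)$, $W=F(X_1,X_2)$ and $[g(V),V]=[F_1(X_2),F_2(X_2)]$. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

By Theorem~\ref{thm:main}(iii), the codes $W=g(V)$ and $W=V$ give the least and the greatest compatible copula. So the two bounds of \cite[Theorem~6]{AMZ} are the cases $R=0$ and $R=1$.

The corollary also parametrizes the symmetric copulas with a given diagonal section $\delta$. For $F_1=\delta$ and $F_2(t)=2t-\delta(t)$ on $[0,1]$, the function $G$ is the identity, and \eqref{eq:amz} matches these copulas one-to-one with the ordered laws.

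\section{Kendall distributions}\label{sec:kendall}

The law of $W=C(U,V)$ is the \emph{Kendall distribution} of $C$, and Kendall's tau is
\[
\tau(C):=4\,\E W-1.
\]
This is a quadratic function of the copula but an affine function of its code. Without the order constraint, the possible Kendall distributions are known \cite{GR,NQRU}. That is the case $g=0$ of the next result.

\begin{theorem}\label{thm:kendall}
A distribution on $[0,1]$ with cdf $T$ is the Kendall distribution of a compatible copula if and only if
\[
t\le T(t)\le\prob(g(V)\le t),\qquad t\in[0,1].
\]
Kendall's tau of compatible copulas ranges over $[\tau_{\min},1]$, where $\tau_{\min}:=4\,\E g(V)-1$, and each endpoint is attained by only one compatible copula.
\end{theorem}

\begin{proof}
The inequalities are necessary by \eqref{eq:W}. Since $g$ is increasing, it agrees a.e.\ with the quantile function of $g(V)$. The inequalities therefore imply $g(v)\le T^-(v)\le v$ for a.e.\ $v$. So the law of $(V,T^-(V))$ belongs to $\mathcal K$, and it is a code by Theorem~\ref{thm:main}.

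The codes $W=(1-r)g(V)+rV$, $r\in[0,1]$, give all the stated values of $\tau$, and \eqref{eq:W} excludes others. The extreme values force $W=g(V)$ or $W=V$ a.s., which determines the copula.
\end{proof}

For continuous marginals $g(V)=F_1(X_2)$, and $\tau_{\min}$ is the value found in \cite[Theorem~9]{AMZ}.

\section{Maximum entropy for a given Kendall's tau}\label{sec:entropy}

For a law on $[0,1]^2$ with density $f$, let $\ent:=-\int f\log f\in[-\infty,0]$. For a law without a density, let $\ent:=-\infty$. If the marginals have finite differential entropies, the entropy of $(X_1,X_2)$ differs from that of its copula by a constant, so we work with copulas. The identity below is the entropy formula of \cite{KKRW}; we need it for all copulas.

\begin{lemma}\label{lem:entropy}
A copula $C$ is absolutely continuous if and only if its code is, and
\[
\ent(C)=\ent(\Psi(C))+1.
\]
\end{lemma}

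\begin{proof}
Suppose that the code has a density $k$. Then $K_t(w)=\int_0^wk(t,s)\diff s$. Equation \eqref{eq:ode} and the monotone Lipschitz substitution $w=C(s,t)$ give
\[
C(u,v)=\int_0^vK_t(C(u,t))\diff t=\int_0^v\!\!\int_0^uk(t,C(s,t))\,\partial_1C(s,t)\diff s\diff t.
\]
So $C$ has the density $c(u,v)=k(v,C(u,v))\,\partial_1C(u,v)$.

Conversely, suppose that $C$ has a density. Then $D:=\partial_1C(U,V)$ is a.s.\ the continuous conditional cdf of $V$ given $U$, evaluated at $V$. Thus $D$ is uniform on $[0,1]$. For a Borel set $B$ of Lebesgue measure zero, the same substitution gives
\[
\int_0^1\!\!\int_0^1\one_B(v,C(u,v))\,\partial_1C(u,v)\diff u\diff v=0.
\]
Hence $\one_B(V,W)D=0$ a.s. Since $D>0$ a.s., the code does not charge $B$.

When both densities exist, $\log c(U,V)=\log k(V,W)+\log D$ a.s., and $\E\log D=-1$.
\end{proof}

Put $m(v):=v-g(v)$. A law on an interval of length $m$ has entropy at most $\log m$. By the lemma, every compatible copula has entropy $-\infty$ unless
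\begin{equation}\label{eq:finite}
\int_0^1\log m(v)\diff v>-\infty.
\end{equation}
Under \eqref{eq:finite}, let $C_\theta$, $\theta\in\R$, be the compatible copula whose code has the density
\[
k_\theta(v,w):=\frac{e^{\theta w}}{Z_\theta(v)},\quad g(v)\le w\le v,
\qquad\text{where}\quad Z_\theta(v):=\int_{g(v)}^ve^{\theta w}\diff w.
\]

\begin{theorem}\label{thm:entropy}
Assume \eqref{eq:finite}.
\begin{itemize}
\item[(i)] The copulas $C_\theta$ increase pointwise with $\theta$. They converge to the least compatible copula as $\theta\to-\infty$ and to the greatest as $\theta\to\infty$.
\item[(ii)] For each $t\in(\tau_{\min},1)$ there is exactly one $\theta$ with $\tau(C_\theta)=t$. This $C_\theta$ is the unique maximizer of the entropy among the compatible copulas with $\tau(C)=t$.
\item[(iii)] Let $F_1,F_2$ be continuous, $F^\theta(x_1,x_2):=C_\theta(F_1(x_1),F_2(x_2))$, and $x_2<x_1$. If $H$ has a zero in $[x_2,x_1]$, then $F^\theta(x_1,x_2)=F_2(x_2)$. Otherwise, for $\theta\ne0$,
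\begin{equation}\label{eq:frank}
e^{-\theta F^\theta(x_1,x_2)}=e^{-\theta F_2(x_2)}+\big(e^{-\theta F_1(x_1)}-e^{-\theta F_2(x_1)}\big)\exp\Big(-\int_{x_2}^{x_1}\frac{\theta\diff F_2}{e^{\theta H}-1}\Big),
\end{equation}
and $F^0(x_1,x_2)=F_2(x_2)-H(x_1)\exp\big(-\int_{x_2}^{x_1}H^{-1}\diff F_2\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For fixed $v$ with $m(v)>0$, the densities $k_\theta(v,\cdot)$ have a monotone likelihood ratio, so they increase stochastically with $\theta$. They concentrate at $g(v)$ as $\theta\to-\infty$ and at $v$ as $\theta\to\infty$. Apply parts (iii) and (i) of Theorem~\ref{thm:main}.

(ii) The mean of $k_\theta(v,\cdot)$ increases strictly and continuously from $g(v)$ to $v$. By dominated convergence, $\tau(C_\theta)$ increases strictly and continuously from $\tau_{\min}$ to $1$. The function $\log Z_\theta$ is integrable, because $|\log Z_\theta-\log m|\le|\theta|$. If the code of a compatible copula $C$ has a density $k$, then Lemma~\ref{lem:entropy} gives
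\begin{equation}\label{eq:gibbs}
0\le\int k\log\frac{k}{k_\theta}=1-\ent(C)-\theta\,\frac{\tau(C)+1}{4}+\int_0^1\log Z_\theta(v)\diff v.
\end{equation}
Equality holds exactly when $k=k_\theta$ a.e., that is, when $C=C_\theta$. All other compatible copulas have entropy $-\infty$.

(iii) The first claim follows from $\prob(X_2\le s<X_1)=H(s)$. Otherwise, let $y=C_\theta(F_1(x_1),\cdot)$ and $v_i=F_2(x_i)$, so that $y(v_1)=F_1(x_1)$ and $y(v_2)=F^\theta(x_1,x_2)$. For $v\in(v_2,v_1)$, the point $s=F_2^-(v)$ lies in $[x_2,x_1]$. Hence $m(v)=H(s)$ is bounded away from zero, and $g(v)=F^\theta(s,s)\le y(v)\le v$. For $\theta\neq0$, equation \eqref{eq:ode} reads
\[
y'=\frac{e^{\theta y}-e^{\theta g}}{e^{\theta v}-e^{\theta g}}.
\]
Thus $z=e^{-\theta y}-e^{-\theta v}$ solves the linear equation $z'=\theta z/(e^{\theta m}-1)$. For $\theta=0$, the function $z=v-y$ solves $z'=z/m$. Integrating from $v_2$ to $v_1$ gives both formulas.
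\end{proof}

With $\theta=0$, inequality \eqref{eq:gibbs} shows that $C_0$ has the largest entropy of all compatible copulas. This recovers the maximizer of \cite[Theorem~11]{AMZ} and of the bivariate case of \cite{BDDF}. It corresponds to $R$ uniform and independent of $X_2$, so its Kendall's tau is always the midpoint $(1+\tau_{\min})/2$.

\section{Examples}\label{sec:examples}

\begin{example}[A singular copula]\label{ex:tent}
Let $F_1$ and $F_2$ be uniform on $[1,2]$ and $[0,1]$, so that $g=0$. For $0<r<1$, the code $W=rV$ belongs to
\[
C(u,v)=\max\{\min\{u,rv\},\,u+v-1\}.
\]
Given $V$, we have $U=rV$ with probability $r$ and $U=1-(1-r)V$ otherwise. Between these two lines $y'=r$, whereas $K_v(y-)=0$ and $K_v(y)=1$. So both inequalities in \eqref{eq:ode} can be strict, and $U$ need not be a function of $(V,W)$.
\end{example}

\begin{example}[Frank copulas]
For the same marginals, \eqref{eq:frank} becomes the Frank copula
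\[
C_\theta(u,v)=-\frac1\theta\log\Big(1-\frac{(1-e^{-\theta u})(1-e^{-\theta v})}{1-e^{-\theta}}\Big).
\]
Its extremal property is known \cite{Starr,KKRW,SS}. Formula \eqref{eq:frank} is the counterpart of this family for overlapping ordered marginals.
\end{example}

\begin{example}[Overlapping supports]
Let $F_1(x)=x^2$ and $F_2(x)=x$ on $[0,1]$, a pair considered in \cite{AMZ}. The ordered laws correspond to the laws of $(V,W)$ with $V$ uniform and $V^2\le W\le V$. The possible Kendall distributions are those with $t\le T(t)\le\sqrt t$. If $R$ is independent of $X_2$, then $\tau=(1+2\,\E R)/3$. Theorem~\ref{thm:entropy} gives $F^0(x_1,x_2)=x_2-x_2(1-x_1)^2/(1-x_2)$ for $x_2<x_1$, with the density $2(1-x_1)/(1-x_2)^2$ found in \cite{AMZ}.
\end{example}

\section{Multivariate extension}\label{sec:multi}

From now on, let $F_1\le\dots\le F_n$ be cdfs, $n\ge2$. A vector $X$ with these marginals is \emph{ordered} if $X_1\ge\dots\ge X_n$ a.s. The copula of $(U_1,\dots,U_n)$ is compatible exactly when, for each $i<n$, the copula $C_i$ of $(U_i,U_{i+1})$ is compatible with $F_i,F_{i+1}$. Any such $C_1,\dots,C_{n-1}$ can be joined into a Markov chain, so their codes may be chosen independently of each other.

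To parametrize the whole joint law, let $g_i$ and $m_i$ be the functions $g$ and $m$ of the pair $F_i,F_{i+1}$. In this section we assume that $m_i>0$ a.e. By Lemma~\ref{lem:entropy}, no compatible copula has a density otherwise. Put
\[
R_i:=\frac{C_i(U_i,U_{i+1})-g_i(U_{i+1})}{m_i(U_{i+1})},\qquad i=1,\dots,n-1.
\]

\begin{theorem}\label{thm:multi}
The map that sends a compatible $n$-copula to the law of $(R_1,\dots,R_{n-1},U_n)$ is onto the set of all laws on $[0,1]^n$ with uniform last marginal. It restricts to a bijection between the absolutely continuous members of the two sets.
\end{theorem}

\begin{proof}
Let $(R_1,\dots,R_{n-1},U_n)$ have such a law. For $i=n-1,\dots,1$ in turn, put $W_i=g_i(U_{i+1})+R_im_i(U_{i+1})$, and let $C_i$ be the copula whose code is the law of $(U_{i+1},W_i)$. Draw $U_i$ from the conditional law, under $C_i$, of $U$ given $(V,W)=(U_{i+1},W_i)$. Then $(U_i,U_{i+1})$ has cdf $C_i$ and $W_i=C_i(U_i,U_{i+1})$ a.s. This proves surjectivity.

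For any compatible copula, let $Y^i=(R_1,\dots,R_{i-1},U_i,\dots,U_n)$. It suffices to show that $Y^i$ has a density if and only if $Y^{i+1}$ has, and that the law of $Y^{i+1}$ then determines that of $Y^i$.

Replacing $R_i$ by $W_i$ in $Y^{i+1}$ does not affect the existence of a density. The resulting vector is the image of $Y^i$ under the map that replaces $u_i$ by $C_i(u_i,u_{i+1})$. This map is Lipschitz, so it sends null sets to null sets. Hence $Y^i$ has a density if $Y^{i+1}$ has. Conversely, if $Y^i$ has a density, then $\partial_1C_i(U_i,U_{i+1})>0$ a.s. The null set argument of Lemma~\ref{lem:entropy}, with the other coordinates held fixed, shows that $Y^{i+1}$ has a density.

In that case, given $U_{i+1}=v$, the variable $W_i$ a.s.\ avoids the countably many values that $C_i(\cdot,v)$ takes more than once. So $U_i$ is the only solution $u$ of $C_i(u,U_{i+1})=W_i$. By Theorem~\ref{thm:main}, $C_i$ is determined by the law of $Y^{i+1}$, and the claim follows.
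\end{proof}

For $n\ge3$ the map is not injective on singular copulas. Take $n=3$, $g_1=g_2=0$ and $R_2=1/2$. By Example~\ref{ex:tent}, the event $A=\{U_2<1/2\}$ has probability $1/2$ and is independent of $U_3$. The choices $R_1=\one_A$ and $R_1=1-\one_A$ give the same law of $(R_1,R_2,U_3)$ but different copulas $C_1$.

\section{Kendall's tau in higher dimensions}\label{sec:multitau}

For a vector $X$ with continuous marginals and cdf $F$, the multivariate Kendall's tau is
\[
\tau_n:=\frac{2^n\,\E F(X)-1}{2^{n-1}-1};
\]
see \cite{FS} for its behaviour on order statistics. To allow atoms, we write $F_<(x):=\prob(X_1<x_1,\dots,X_n<x_n)$, and similarly for other cdfs. Let $H_i:=F_{i+1}-F_i$ and
\[
L(x,y):=
\begin{cases}
F_1(x),&x<y,\\[2pt]
F_n(y)-\inf\Big\{\sum_{i=1}^{n-1}H_i(t_i):\ y\le t_{n-1}\le\dots\le t_1\le x\Big\},&x\ge y.
\end{cases}
\]
For $n=2$ this is the lower bound of \cite[Theorem~6]{AMZ}. By Lemma~\ref{lem:L} below, $L$ is the least possible cdf of $(X_1,X_n)$. The intermediate coordinates can make $F_<(X)$ smaller than the corresponding variable of the pair $(X_1,X_n)$. The next theorem shows that they nevertheless do not lower the minimum.

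\begin{theorem}\label{thm:tau}
Let $F_1\le\dots\le F_n$ be arbitrary, and let $Z$ have cdf $L$. For every ordered vector $X$ with cdf $F$, and every continuous increasing convex $\varphi:[0,1]\to\R$,
\begin{equation}\label{eq:icx}
\E\varphi(F_<(X))\ge\E\varphi(L_<(Z)).
\end{equation}
One ordered vector attains equality for all $\varphi$. If the marginals are continuous, the values of $\tau_n$ on ordered vectors form exactly the interval
\[
\Big[\frac{2^n\int L\diff L-1}{2^{n-1}-1},\ 1\Big].
\]
\end{theorem}

The proof uses two lemmas. The first is preparatory. Its construction iterates that of Nutz and Wang \cite{NW}, as is done for martingales in \cite{NST}, and the formula for $L$ can be read as a min-plus, or Demazure, product \cite{Pfl,Def}.

\begin{lemma}\label{lem:L}
Every ordered vector satisfies $\prob(X_1\le x,X_n\le y)\ge L(x,y)$. Some ordered vector attains equality for all $x,y$.
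\end{lemma}

\begin{proof}
For $x<y$ there is always equality. Let $y\le t_{n-1}\le\dots\le t_1\le x$. If $X_1>x$ and $X_n\le y$, the first $i$ with $X_{i+1}\le t_i$ satisfies $X_{i+1}\le t_i<X_i$. This event has probability $H_i(t_i)$, and the union bound proves the inequality.

Let $L_k$ be the function $L$ built from $F_1,\dots,F_k$, with $L_1(x,y)=F_1(\min\{x,y\})$. For $k\geq2$, put $\ell(x,s)=L_{k-1}(x,s)-F_k(s)$. Since $\ell(x,s)$ decreases in $s$ for $s\ge x$,
\begin{equation}\label{eq:rec}
L_k(x,y)=F_k(y)+\sup_{s\ge y}\ell(x,s).
\end{equation}
Suppose that $(X_1,\dots,X_{k-1})$ is ordered and that $(X_1,X_{k-1})$ has cdf $L_{k-1}$. For $x\le x'$ and all $s,s'$,
\[
\ell(x',s)+\ell(x,s')\le\ell(x,\min\{s,s'\})+\ell(x',\max\{s,s'\}).
\]
For $y\le y'$, taking suprema over $s\ge y$ and $s'\ge y'$ shows that $L_k$ is 2-increasing. The choices $s=y$ and $s\to\infty$ in \eqref{eq:rec}, and the first claim for the comonotone vector, give
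\[
\max\{0,F_1(x)+F_k(y)-1\}\le L_k(x,y)\le\min\{F_1(x),F_k(y)\}.
\]
Hence $L_k$ is a cdf with marginals $F_1$ and $F_k$. Moreover,
\[
L_k(x,y)-L_{k-1}(x,y)=\sup_{s\ge y}\big[\prob(X_1\le x,\ y<X_{k-1}\le s)-F_k(s)+F_k(y)\big]
\]
increases in $x$. So the conditional law of the second coordinate given the first is a.s.\ stochastically smaller under $L_k$ than under $L_{k-1}$. The quantile coupling of these conditional laws gives $X_k\le X_{k-1}$ such that $(X_1,X_k)$ has cdf $L_k$. Induction on $k$ completes the proof.
\end{proof}

The second lemma is the main step. Removing repeated crossings is a standard operation on wiring diagrams, see \cite{Def}. Here it has to be done while controlling the pairs of curves that never cross.

\begin{lemma}\label{lem:uncross}
Let $(x^a_i)$ be a real $N\times n$ array with decreasing rows $x^1,\dots,x^N$, and let $\psi$ be increasing and convex on $[0,N]$. The entries of each column can be permuted so that the new rows $y^1,\dots,y^N$ are decreasing and $\sum_a\psi(e_a)\le\sum_a\psi(d_a)$, where
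\[
d_a:=\#\{b:x^b_i<x^a_i\text{ for all }i\},\qquad e_a:=\#\{b:y^b_1<y^a_1,\ y^b_n<y^a_n\}.
\]
\end{lemma}

\begin{proof}
Write each column twice, and draw the rows as polygonal curves over the time interval $[1,2n]$. Perturb the entries by less than half the smallest gap between distinct values. Do this so that the curves decrease strictly, ties in a column are broken in opposite orders in its two copies, and no three curves meet in a point.

We shall exchange pieces of curves at their meeting points. This keeps the curves decreasing and preserves the set of values at each integer time. A meeting point is a \emph{crossing} if the order of the two curves changes there. A curve is \emph{under} another if it starts below it and never crosses it. Let $d(a)$ be the number of curves under $a$, so that initially $d(a)=d_a$. We claim that, if some pair crosses twice, the number of crossings can be reduced without increasing $\sum_a\psi(d(a))$.

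Choose curves $a,b$ that cross at times $p<q$, with $q-p$ minimal over all such choices. During $(p,q)$, the curves $a$ and $b$ do not cross, and any third curve $c$ crosses each of them at most once. Since $a$ and $b$ coincide at $p$ and at $q$, either $c$ crosses both during $(p,q)$, or it stays on the same side of both.

\emph{Case 1: $a$ and $b$ have a third crossing.} Exchange their pieces over $[p,q]$. This removes two crossings, and the two curves still cross. By the preceding alternative, their relation to every third curve is unchanged. So all values of $d$ are unchanged.

\emph{Case 2: $a$ and $b$ cross only at $p$ and $q$.} Let $a$ be the upper curve outside $[p,q]$. Exchange the pieces after $q$, and call the new curves $a'$ and $b'$ according to their initial pieces. This removes one crossing, and $a',b'$ still cross at $p$.

A curve that is under one of $a,b,a',b'$ lies below both $a$ and $b$ on $[p,q]$. Among the curves with the latter property, let $A_0$ and $B_0$ consist of those that stay below $a$, respectively $b$, before time $p$. Define $A_1$ and $B_1$ likewise after time $q$. Then $B_0\subset A_0$, $B_1\subset A_1$, and
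\[
d(a)=|A_0\cap A_1|,\quad d(b)=|B_0\cap B_1|,\quad d(a')=|A_0\cap B_1|,\quad d(b')=|B_0\cap A_1|.
\]
Thus $\max\{d(a'),d(b')\}\le d(a)$. Also $d(a')+d(b')\le d(a)+d(b)$, because
\begin{equation}\label{eq:rearr}
\alpha_0\beta_1+\beta_0\alpha_1\le\alpha_0\alpha_1+\beta_0\beta_1
\quad\text{whenever}\quad(\alpha_0-\beta_0)(\alpha_1-\beta_1)\ge0.
\end{equation}
Since $\psi$ is increasing and convex, $\psi(d(a'))+\psi(d(b'))\le\psi(d(a))+\psi(d(b))$.

Now consider $d(c)$ for a third curve $c$. Unless $c$ lies above both $a$ and $b$ on $[p,q]$, none of $a,b,a',b'$ is under it. If it does, let $\alpha_0,\beta_0$ indicate that $a$, respectively $b$, stays below $c$ before $p$, and define $\alpha_1,\beta_1$ likewise after $q$. Then $\alpha_j\le\beta_j$. The two curves contribute the right side of \eqref{eq:rearr} to $d(c)$ before the exchange, and the left side after it. So $d(c)$ does not increase, and the claim is proved.

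After finitely many steps no pair crosses twice. A curve that starts and ends below another is then under it. Let $y^a_i$ be the unperturbed value of the entry through which curve $a$ passes at time $2i-1$ if $i<n$, and at time $2n$ if $i=n$. The perturbation preserves strict inequalities between entries. Hence the rows $y^a$ are decreasing and $e_a\le d(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
We may assume $\varphi(0)=0$. We first check, as in \cite{Tchen}, that every ordered vector $Y$ satisfies
\begin{equation}\label{eq:tchen}
\E\varphi(L_<(Y_1,Y_n))\ge\E\varphi(L_<(Z)).
\end{equation}
As $\varphi$ is increasing and convex, $\varphi\circ L$ is 2-increasing, and so it is the distribution function of a finite measure $\nu$ on $\R^2$. The left side of \eqref{eq:tchen} equals $\int\prob(Y_1>x,Y_n>y)\diff\nu(x,y)$, and the right side is the same integral for $Z$. The two pairs have the same marginals, so \eqref{eq:tchen} follows from Lemma~\ref{lem:L}.

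Apply Lemma~\ref{lem:uncross}, with $\psi=\varphi(\cdot/N)$, to independent copies $X^1,\dots,X^N$ of $X$. For measurability, use the first suitable tuple of permutations in a fixed list. Let $\eps_N$ be the maximum over $i$ of the uniform distance between $F_i$ and the empirical cdf of column $i$. By the Glivenko--Cantelli theorem, $\eps_N\to0$ a.s.

Given the sample, the uniform distribution on the new rows is ordered and has the empirical marginals. Passing to these marginals changes $L$ by at most $2n\eps_N$. Taking left limits in Lemma~\ref{lem:L} therefore gives
\[
e_a/N\ge L_<(y^a_1,y^a_n)-2n\eps_N,\qquad a=1,\dots,N.
\]
Let $Y$ be one of the new rows, chosen uniformly at random. Unconditionally, $Y$ is ordered with the exact marginals $F_1,\dots,F_n$. If $\omega$ is the modulus of continuity of $\varphi$, then
\begin{align*}
\E\varphi(d_1/N)&=\E\frac1N\sum_a\varphi(d_a/N)\ge\E\frac1N\sum_a\varphi(e_a/N)\\
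&\ge\E\varphi(L_<(Y_1,Y_n))-\E\,\omega(2n\eps_N)
\ge\E\varphi(L_<(Z))-\E\,\omega(2n\eps_N).
\end{align*}
By the law of large numbers, $d_1/N\to F_<(X^1)$ a.s. Letting $N\to\infty$ proves \eqref{eq:icx}.

For the extremal vector of Lemma~\ref{lem:L}, we have $F_<(X)\le L_<(X_1,X_n)$, so \eqref{eq:icx} is an equality. If the marginals are continuous, then $F_<=F$ and $L_<=L$, and $\varphi(t)=t$ gives the minimum of $\tau_n$. Also $\E F(X)\le\E F_1(X_1)=1/2$, with equality for the comonotone vector. Mixtures of the two extremal laws give all intermediate values.
\end{proof}

\begin{example}[Location families]
Let $F_i=F_0(\cdot-\mu_i)$ with $\mu_1\ge\dots\ge\mu_n$, where $F_0$ has a log-concave density. In the infimum defining $L$, a block $t_i=\dots=t_j=t$ contributes $F_{j+1}(t)-F_i(t)$, which is unimodal in $t$. The block can thus be moved to a neighbouring value, or to $x$ or $y$, without increasing the sum. So all $t_i$ may be taken in $\{x,y\}$, which gives
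\[
L(x,y)=F_1(x)-\min_k\big(F_k(x)-F_k(y)\big),\qquad x\ge y.
\]
The difference $F_k(x)-F_k(y)$ is a log-concave function of $\mu_k$, so the minimum is attained at $k=1$ or $k=n$. Hence $L$ does not depend on the intermediate marginals, and $\int L\diff L=\E F_1(X_n)$ by Theorem~\ref{thm:kendall}. For the standard normal cdf $F_0=\Phi$, the smallest value of $\tau_n$ is
\[
\frac{2^n\,\Phi\big((\mu_n-\mu_1)/\sqrt2\big)-1}{2^{n-1}-1}.
\]
\end{example}

\begin{example}[An intermediate marginal that matters]
Let $F_1,F_2,F_3$ be uniform on $[1,3]$, $[0,1]\cup[2,3]$ and $[0,2]$. Since $H_1(2)=H_2(1)=0$, the pair $(X_1,X_3)$ lies in $[1,2]\times[0,1]$ or in $[2,3]\times[1,2]$, each with probability $1/2$. The law $L$ is countermonotone on each of these squares. Thus $\int L\diff L=1/4$ and the smallest $\tau_3$ is $1/3$, although $\E F_1(X_3)=1/8$.
\end{example}

Theorem~\ref{thm:tau} identifies the least Kendall distribution in the increasing convex order. For $n\ge3$ we do not describe the set of all Kendall distributions, and we do not determine the smallest multivariate Spearman's rho.

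\end{document}
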